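\documentclass[autoref]{lipics-v2021}
\usepackage{amsmath,amsthm,amssymb}
\hideLIPIcs
\nolinenumbers

\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\gapproblem}[5]{\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\\
\textbf{Input:} #2\\ \textbf{Parameter:} #3\\ \textbf{Yes:} #4\\ \textbf{No:} #5\end{minipage}}\vspace{2mm}}

\title{On the Approximability of Problems on Tree-structured Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Bodlaender, Groenland, Jacob, Pilipczuk and Pilipczuk proved that \textsc{Tree-Chained Multicolour Clique} is complete for their class XALP, and derived from this the completeness of many problems parameterized by treewidth. We prove their theorem with an optimal gap. For every unbounded computable $g$ and every $\varepsilon>0$, it is XALP-hard to tell instances with a full solution, which has $k$ vertices at each tree node, from instances in which one cannot even choose $g(k)$ vertices at each node with edge density $\frac12+\varepsilon$ between neighbouring nodes. With bounded $g$ the problem is fixed-parameter tractable, and with density $\frac12$ it reduces to \textsc{Clique}. The same holds for paths and the class XNLP.

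We also show that \textsc{Binary CSP} parameterized by treewidth plus degree stays XALP-hard if, in a no-instance, every assignment leaves some variable with less than an $\varepsilon$ fraction of its constraints satisfied. Finally, we answer a question of the same authors up to Turing reductions: \textsc{List Colouring} parameterized by tree-partition-width is equivalent to \textsc{Clique}.
\end{abstract}

\section{Introduction}
A completeness theorem says that it is hard to satisfy all constraints of a problem. A \emph{gap} theorem says that it is as hard to come anywhere near. For NP, the PCP theorem leads from the first kind of statement to the second. In this paper, we take this step for the class XALP of Bodlaender, Groenland, Jacob, Pilipczuk and Pilipczuk~\cite{XALP}, which captures dynamic programming over a tree with tables of size $n^{f(k)}$.

The completeness results of~\cite{XALP} rest on one theorem: \textsc{Tree-Chained Multicolour Clique} is XALP-complete. In this problem, every node of a binary tree has $k$ classes of vertices. We must pick a vertex from each class so that the vertices picked at any two neighbouring nodes form a clique. The reduction of~\cite{XALP} writes each block of a work tape into one class, so dropping a single vertex can already falsify the simulated computation. We show that almost all vertices may be dropped. Our results are as follows.
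\begin{itemize}
\item \textsc{Tree-Chained Multicolour Clique} stays XALP-complete if, in a no-instance, one cannot pick vertices from $g(k)$ classes at each node such that a $\frac12+\varepsilon$ fraction of the pairs across each tree edge are adjacent (Theorem~\ref{thm:main}). Here $g$ is any unbounded computable function. Neither the condition on $g$ nor the constant $\frac12$ can be improved, under standard assumptions (Proposition~\ref{prop:optimal}).
\item For \textsc{Binary CSP} parameterized by treewidth plus degree, it is XALP-hard to approximate within any constant factor the fraction of constraints that can be satisfied at every variable simultaneously (Theorem~\ref{thm:csp}).
\item \textsc{List Colouring} parameterized by treewidth and \textsc{Tree-Chained Weighted CNF-Satisfiability} have XALP-complete gap versions. For the latter, with positive clauses, we obtain the optimal ratio $2-o(1)$ (Corollaries~\ref{cor:lc} and~\ref{cor:sat}).
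\item \textsc{List Colouring} parameterized by tree-partition-width is W[1]-complete under fpt Turing reductions (Theorem~\ref{thm:tpw}). The problem was known to be W[1]-hard and in XL~\cite{ListTrees}, and its classification was left open in~\cite{XALP}.
\end{itemize}

\subparagraph*{Earlier work}
Later work has extended the results of~\cite{XALP} to further exact problems and smaller graph classes, such as planar graphs parameterized by outerplanarity~\cite{Planar}. We are not aware of an earlier gap theorem of this kind for XALP or for its path analogue XNLP~\cite{XNLP}.

For ordinary \textsc{Clique}, separating $k$ from every unbounded $g(k)$ is hard under Gap-ETH~\cite{Chalermsook}. W[1]-hardness was proved for constant ratios by Lin~\cite{Lin} and for ratios $k^{o(1)}$ by Karthik and Khot~\cite{KK}. Refutations of ETH have recently been announced. In response, Lampis and Vasilakis~\cite{LV} propose the hypothesis $\mathrm{XNLP}\not\subseteq\mathrm{FPT}$, which they show to be equivalent to a pathwidth version of ETH. By Theorem~\ref{thm:main}, this hypothesis is also equivalent to the intractability of chained cliques with an arbitrarily large gap.

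The closest gap theorems concern reconfiguration problems and the class PSPACE~\cite{GKMRW,HO}. The thresholds $\frac12$ and $2$ occur there too~\cite{GKMRW,HOcover,HOopt}, for the same reason as here: two solutions can be mixed. Those reductions may enlarge a configuration polynomially, whereas we must keep it within $f(k)\log n$ bits.

\subparagraph*{Techniques}
We write a state of the computation as a square matrix. Each class receives one linear combination of its rows or of its columns, and a row combination can be compared with a column combination along a single edge. This is the encoding used in the verifiable secret sharing of Ben-Or, Goldwasser and Wigderson~\cite{BGW} and in bivariate low-degree tests~\cite{AS,PS}. Chiesa, Manohar and Shinkar~\cite{CMS} analysed the test at low agreement by K\H{o}v\'ari--S\'os--Tur\'an counting, and Lemma~\ref{lem:agree} is a list version of that argument.

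The encoding suits XALP for two reasons. The number of classes needed to decode does not depend on the total number of classes. Also, a row of the matrix is no longer than the piece held by one class, so \emph{all} classes can hold the same two rows and check an arbitrary constraint on them. The constraints are then checked one after another along the tree.

\subparagraph*{Paper overview}
Section~\ref{sec:def} contains definitions and the known results that we use. Section~\ref{sec:agree} analyses the encoding, and Section~\ref{sec:main} proves the main theorem. Further gap problems are treated in Section~\ref{sec:more}. Section~\ref{sec:limits} gives the matching algorithms and the result on tree-partition-width. Open problems are listed in Section~\ref{sec:concl}.

\section{Definitions}\label{sec:def}
We write $[k]=\{1,\dots,k\}$, and refer to~\cite{FG} for tree decompositions and the basics of parameterized complexity. A \emph{tree-partition} of a graph is a partition of its vertices into bags indexed by the nodes of a tree, such that every edge lies within a bag or joins the bags of adjacent nodes. Its \emph{width} is the largest size of a bag. Decompositions and partitions are given with the input.

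\subsection{Classes and reductions}
XNLP consists of the parameterized problems decidable non-deterministically in time $f(k)N^{O(1)}$ and space $f(k)\log N$, where $N$ is the input length and $f$ is computable. XALP is defined in the same way for machines that also have a stack. Unless stated otherwise, hardness refers to \emph{pl-reductions}, that is, parameterized reductions computable in space $f(k)+O(\log N)$.

A \emph{gap problem} has disjoint sets of yes-instances and no-instances, and a reduction to it must produce one or the other. In all our gap problems, the yes-instances are recognised in XALP by~\cite{XALP}, and in XNLP by~\cite{XNLP} when the tree is a path. We call such a problem complete once it is hard.

The \emph{Slice-wise Polynomial Space Conjecture}~\cite{PW,XALP} asserts that time $N^{f(k)}$ and space $f(k)N^{O(1)}$ cannot be achieved simultaneously for an XNLP-hard problem.

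\subsection{Problems and known results}
An instance of \textsc{Tree-Chained Multicolour Clique} consists of a binary tree $T=(I,F)$ and a graph whose vertices are partitioned into \emph{classes} $V_{i,a}$, for $i\in I$ and $a\in[k]$. A \emph{solution} contains one vertex from each class, such that any two of its vertices at equal or adjacent nodes are adjacent.

A \emph{selection} is a family of non-empty sets $W_i\subseteq\bigcup_aV_{i,a}$, for $i\in I$, with at most one vertex in each class. Its \emph{size} is $\min_i|W_i|$. Its \emph{density} is the minimum, over $ii'\in F$, of the fraction of pairs in $W_i\times W_{i'}$ that are adjacent. Throughout, $g$ denotes a computable function with $1\le g(k)\le k$.

\gapproblem{$(g,\delta)$-\textsc{Gap Tree-Chained Multicolour Clique}}{An instance of \textsc{Tree-Chained Multicolour Clique}.}{$k$.}{There is a solution.}{There is no selection of size at least $g(k)$ and density at least $\delta$.}

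In \textsc{Binary CSP}, each vertex of a graph is a variable with a finite domain, and each edge has a constraint, given as a list of allowed pairs of values. We use the following results.

\begin{theorem}[\cite{XALP,XNLP}]\label{thm:known}
\textsc{Binary CSP} is XALP-complete parameterized by the width of a binary tree decomposition, and XNLP-complete parameterized by the width of a path decomposition.
\end{theorem}

\begin{theorem}[Elberfeld, Jakoby and Tantau~\cite{EJT}]\label{thm:balance}
A tree decomposition of width $w$ and size $N$ can be transformed in logarithmic space into a rooted binary tree decomposition of width $O(w)$ and depth $O(\log N)$.
\end{theorem}

\begin{theorem}[see {\cite[Chapter 6]{FG}}]\label{thm:mc}
Deciding whether an existential first-order sentence holds in a finite structure with explicitly listed relations, parameterized by the length of the sentence, is fpt-reducible to \textsc{Clique}.
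\end{theorem}

When reducing from \textsc{Binary CSP}, we assume that there are no isolated vertices and that the allowed pairs respect the domains. Then only the constraints on edges need to be checked.

\subsection{Programs}
A \emph{state} with $\kappa$ registers is a tuple $M=(M_1,\dots,M_\kappa)$ over an alphabet $\Sigma\supseteq[n]$. There are two kinds of \emph{instructions}. A pair of states $(M,M')$ \emph{obeys}
\begin{itemize}
\item $\mathrm{copy}(\pi)$, where $\pi$ is a partial map from $[\kappa]$ to $[\kappa]$, if $M'_i=M_{\pi(i)}$ whenever $\pi(i)$ is defined;
\item $\mathrm{test}(i,j,R)$, where $i\ne j$ and $R\subseteq[n]^2$, if $M'=M$ and $(M_i,M_j)\in R$.
\end{itemize}
A \emph{program} is a rooted tree with an instruction at each node, where the root has $\mathrm{copy}(\emptyset)$. A \emph{run} assigns a state $M^t$ to each node $t$, such that $(M^s,M^t)$ obeys the instruction of $t$ whenever $s$ is the parent of $t$. The existence of a run does not depend on $\Sigma$, since all values outside $[n]$ can be replaced by~$1$.

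\begin{lemma}\label{lem:program}
Deciding whether a program has a run, with parameter $\kappa$, is XALP-hard for binary trees and XNLP-hard for paths.
\end{lemma}
\begin{proof}
We use Theorem~\ref{thm:known}. Root the decomposition at a leaf, let $\kappa$ be the largest size of a bag, and let register $i$ stand for the $i$th variable of the current bag. Replace each node by a path. The path starts with a copy instruction that takes over the variables shared with the parent bag. It continues with one test for each constraint inside the bag. As the bags containing a variable form a subtree, this program has a run if and only if the instance is satisfiable.
\end{proof}

\section{Agreement between rows and columns}\label{sec:agree}
Let $\F$ be a prime field with more than $k$ elements. For $a\in[k]$, let $p_a=(1,a,\dots,a^{\kappa-1})\tr\in\F^\kappa$. Any $\kappa$ of these vectors form a basis.

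Let $A,B\subseteq[k]$, regarded as the two sides of a bipartite graph. Suppose that each $a\in A$ holds a label $\sigma_a$ and a vector $x_a\in\F^\kappa$, and each $b\in B$ holds a label $\tau_b$ and a vector $z_b\in\F^\kappa$. We say that $a$ and $b$ \emph{agree} if
\[
\sigma_a=\tau_b\qquad\text{and}\qquad p_b\tr x_a=z_b\tr p_a .
\]
A \emph{candidate} is a pair $(\sigma,M)$ of a label and a matrix $M\in\F^{\kappa\times\kappa}$. An element $a\in A$ \emph{follows} it if $(\sigma_a,x_a)=(\sigma,Mp_a)$. An element $b\in B$ follows it if $(\tau_b,z_b)=(\sigma,M\tr p_b)$. If $a$ and $b$ follow the same candidate, then they agree, since both sides of the equation equal $p_b\tr Mp_a$.

\begin{observation}\label{obs:basic}
The following hold, also with $A$ and $B$ exchanged.
\begin{enumerate}
\item Any $\kappa$ elements of $B$ with the same label have exactly one candidate that they all follow.
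\item If $a\in A$ agrees with $\kappa$ elements of $B$ that follow $(\sigma,M)$, then $a$ follows $(\sigma,M)$.
\end{enumerate}
\end{observation}
\begin{proof}
For the first item, the values of $M\tr$ on a basis can be prescribed freely, and they determine $M$. For the second, $\sigma_a=\sigma$, and $p_b\tr(x_a-Mp_a)=0$ for all vectors $p_b$ of a basis.
\end{proof}

We now show that a few candidates account for almost all agreements. For $0<\eta<1$, put
\[
\theta=(\eta/4)^\kappa\qquad\text{and}\qquad\gamma(\kappa,\eta)=\left\lceil\frac{4\kappa}{\eta\theta^2}\right\rceil .
\]
It is essential that $\gamma(\kappa,\eta)$ depends neither on $k$ nor on $\F$.

\begin{lemma}\label{lem:agree}
Suppose that $|A|,|B|\ge\gamma(\kappa,\eta)$, and that a fraction $\rho$ of the pairs in $A\times B$ agree. Then there are disjoint sets $A_1,\dots,A_L\subseteq A$, each of size at least $\kappa$, and disjoint sets $B_1,\dots,B_L\subseteq B$ with the following properties. For each $\ell$, the elements of $A_\ell$ and $B_\ell$ follow a common candidate, and
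\[
\sum_{\ell=1}^L\alpha_\ell\beta_\ell\ge\rho-\eta,\qquad\text{where }\alpha_\ell=\frac{|A_\ell|}{|A|}\text{ and }\beta_\ell=\frac{|B_\ell|}{|B|}.
\]
Moreover, if $\rho-\eta>\frac12$, then $\alpha_\ell,\beta_\ell\ge\rho-\eta$ for some $\ell$.
\end{lemma}
\begin{proof}
Write $\gamma=\gamma(\kappa,\eta)$. As long as some candidate is followed by at least $\theta|A|$ remaining elements of $A$, choose one and remove all its remaining followers from $A$. This gives $L\le1/\theta$ distinct candidates and sets $A_1,\dots,A_L$, each of size at least $\theta\gamma\ge\kappa$. Let $A_0$ be the rest of $A$. Let $B_\ell$ consist of the elements of $B$ that follow the $\ell$th chosen candidate and no other chosen candidate. An agreeing pair $(a,b)$ outside $\bigcup_\ell A_\ell\times B_\ell$ is of one of three types.

\emph{Type 1: $a\in A_\ell$ with $\ell\ge1$, and $b$ does not follow the $\ell$th candidate.} By Observation~\ref{obs:basic}(2), for given $b$ and $\ell$ there are fewer than $\kappa$ such $a$. These pairs form a fraction at most $L\kappa/\gamma\le\eta/4$ of $A\times B$.

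\emph{Type 2: $b$ follows two chosen candidates.} By Observation~\ref{obs:basic}(1), there are at most $L^2\kappa$ such $b$. These pairs form a fraction at most $L^2\kappa/\gamma\le\eta/4$.

\emph{Type 3: $a\in A_0$.} Let $d_a$ be the number of elements of $B$ that agree with $a$. By Observation~\ref{obs:basic}, the elements of $A$ that agree with all members of a given $\kappa$-subset of $B$ follow a common candidate. Fewer than $\theta|A|$ of them lie in $A_0$. Double counting gives
\[
\sum_{a\in A_0}\binom{d_a}{\kappa}\le\theta|A|\binom{|B|}{\kappa}.
\]
Put $e_a=\max(d_a-\kappa,0)/|B|$ for $a\in A_0$, and $e_a=0$ for the other $a\in A$. For $a\in A_0$ we have $e_a^\kappa\le\binom{d_a}\kappa/\binom{|B|}\kappa$, so the mean of $e_a^\kappa$ over $A$ is at most $\theta$. By convexity, the mean of $e_a$ is at most $\eta/4$. These pairs thus form a fraction at most $\eta/4+\kappa/\gamma\le\eta/2$.

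The three fractions add up to at most $\eta$, which proves the inequality. Now suppose that $\rho-\eta>\frac12$. The sum $\sum_\ell\alpha_\ell\beta_\ell$ is at most $\max_\ell\alpha_\ell$ and at most $\max_\ell\beta_\ell$. So there are $i,j$ with $\alpha_i,\beta_j\ge\rho-\eta$. If $i\ne j$, then $\beta_i<\frac12<\alpha_i$, and
\[
\sum_\ell\alpha_\ell\beta_\ell\le\alpha_i\beta_i+(1-\alpha_i)(1-\beta_i)=\tfrac12+2\left(\alpha_i-\tfrac12\right)\left(\beta_i-\tfrac12\right)<\tfrac12 .
\]
This is a contradiction, so $i=j$.
\end{proof}

\section{XALP-completeness for a gap variant of Tree-Chained Multicolour Clique}\label{sec:main}
Let $P$ be a program with $\kappa$ registers, and let $k\ge\kappa$. We build an instance $G(P,k)$ with $k$ classes at each node.

Let $q$ be the least prime larger than both $k$ and $n^{1/\kappa}$, and let $\F=\F_q$. By Bertrand's postulate, $n\le q^\kappa\le(4k)^\kappa n$. We take $\Sigma=\F^\kappa$, and embed $[n]$ into it by writing numbers in base $q$. A state is then a $\kappa\times\kappa$ matrix whose rows are the registers. For a node $t$ of $P$, let $\Lambda_t=R$ if $t$ has the instruction $\mathrm{test}(i,j,R)$, and $\Lambda_t=\{*\}$ otherwise.

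\textbf{The tree.} Each node $t$ of $P$ gives two adjacent nodes of $T$, a \emph{worker} $t^{\mathrm w}$ and a \emph{relay} $t^{\mathrm r}$. If $s$ is the parent of $t$, then $s^{\mathrm r}$ is adjacent to $t^{\mathrm w}$. If $P$ is a binary tree or a path, then so is $T$.

\textbf{The vertices.} Class $b$ of $t^{\mathrm r}$ has a vertex for each pair $(\tau,z)\in\Lambda_t\times\F^\kappa$. Class $a$ of $t^{\mathrm w}$ has a vertex for each triple $(\sigma,x,x')\in\Lambda_t\times\F^\kappa\times\F^\kappa$ that satisfies the following.
\begin{itemize}
\item If $t$ has $\mathrm{copy}(\pi)$, then $x'_i=x_{\pi(i)}$ whenever $\pi(i)$ is defined.
\item If $t$ has $\mathrm{test}(i,j,R)$ and $\sigma=(y,y')$, then $x'=x$, $x_i=y\tr p_a$ and $x_j=(y')\tr p_a$.
\end{itemize}

\textbf{The edges.} Vertices in different classes of the same node are always adjacent. The vertex $(\sigma,x,x')$ in class $a$ of $t^{\mathrm w}$ is adjacent to
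\begin{itemize}
\item $(\tau,z)$ in class $b$ of $t^{\mathrm r}$, if $\sigma=\tau$ and $p_b\tr x'=z\tr p_a$;
\item $(\tau,z)$ in class $b$ of $s^{\mathrm r}$, where $s$ is the parent of $t$, if $p_b\tr x=z\tr p_a$.
\end{itemize}
Thus adjacency across an edge of $T$ is agreement in the sense of Section~\ref{sec:agree}, with the worker on side $A$. In the second case all labels are regarded as equal.

A class has at most $n^2q^{2\kappa}\le(4k)^{2\kappa}n^4$ vertices. Each of them is described by $O(\kappa\log k+\log n)$ bits, and all conditions above can be checked in that much space. So $G(P,k)$ can be written down in space $O(\kappa\log k+\log N)$, where $N\ge n$ bounds the length of $P$.

\begin{claim}\label{cl:step}
Let $M,M'$ be states. If $(M,M')$ obeys the instruction of $t$, then for some $\sigma$, the triple $(\sigma,Mp_a,M'p_a)$ is a vertex of class $a$ of $t^{\mathrm w}$ for all $a\in[k]$. Conversely, if this holds for some $\sigma$ and $\kappa$ values of $a$, then $(M,M')$ obeys the instruction of $t$.
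\end{claim}
\begin{proof}
For a copy instruction, the condition on the triple says that rows $M'_i$ and $M_{\pi(i)}$ have the same product with $p_a$. For a test with $\sigma=(y,y')$, it says this about corresponding rows of $M$ and $M'$, about $M_i$ and $y$, and about $M_j$ and $y'$. The first statement follows by taking $\sigma=*$ or $\sigma=(M_i,M_j)$. The second follows because two vectors that have the same product with each vector of a basis are equal, and because $(y,y')\in R$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $0<\varepsilon\le\frac12$.
\begin{enumerate}
\item If $P$ has a run, then $G(P,k)$ has a solution.
\item If $G(P,k)$ has a selection of size at least $\kappa$ and density $1$, then $P$ has a run.
\item If $G(P,k)$ has a selection of size at least $\gamma(\kappa,\varepsilon/2)$ and density at least $\frac12+\varepsilon$, then $P$ has a run.
\end{enumerate}
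\end{lemma}
\begin{proof}
For the first item, consider a node $t$. Let $M'$ be its state in the run, and let $M$ be the state of its parent, or the zero matrix if $t$ is the root. Take $\sigma$ from Claim~\ref{cl:step}. Pick $(\sigma,Mp_a,M'p_a)$ in class $a$ of $t^{\mathrm w}$, and $(\sigma,(M')\tr p_b)$ in class $b$ of $t^{\mathrm r}$. Across each edge of $T$, all picked vertices follow one candidate, so they are adjacent.

For the other items, we first give each edge $e$ of $T$ a candidate $(\sigma^e,M^e)$ with the following property.
\begin{quote}
$(*)$ If two edges share a node, then at least $\kappa$ selected vertices at this node follow the candidate of each of the two edges, on that edge.
\end{quote}
In the second item, Observation~\ref{obs:basic} gives a candidate that is followed by all selected vertices at both ends of $e$, and $(*)$ holds. In the third item, Lemma~\ref{lem:agree} with $\eta=\varepsilon/2$ gives a candidate that is followed by at least a $\frac12+\frac\varepsilon2$ fraction of the selected vertices at each end of $e$. Two such sets at one node have at least $\varepsilon\gamma(\kappa,\varepsilon/2)\ge\kappa$ vertices in common, and again $(*)$ holds.

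Let $M^t$ be the matrix of the edge $t^{\mathrm w}t^{\mathrm r}$. Consider a node $t$ with parent $s$. By $(*)$ at $s^{\mathrm r}$, the transposes of $M^s$ and of the matrix of the edge $s^{\mathrm r}t^{\mathrm w}$ coincide on $\kappa$ vectors $p_b$. So these two matrices are equal. By $(*)$ at $t^{\mathrm w}$, there is then a label $\sigma$ such that $(\sigma,M^sp_a,M^tp_a)$ is a selected vertex for $\kappa$ classes $a$. By Claim~\ref{cl:step}, $(M^s,M^t)$ obeys the instruction of $t$. Hence the matrices $M^t$ form a run.
\end{proof}

\begin{theorem}\label{thm:main}
For every unbounded computable $g$ and every $0<\varepsilon\le\frac12$, the problem $(g,\frac12+\varepsilon)$-\textsc{Gap Tree-Chained Multicolour Clique} is XALP-complete. If $T$ is required to be a path, then it is XNLP-complete.
\end{theorem}
\begin{proof}
Decreasing $\varepsilon$ only strengthens the statement, so assume it is rational. We reduce from the problem of Lemma~\ref{lem:program}. Given $P$, find the least $k$ with $g(k)\ge\gamma(\kappa,\varepsilon/2)$, and output $G(P,k)$. The number $k$ is at least $\kappa$ and is a computable function of $\kappa$, so this is a pl-reduction. It is correct by items 1 and 3 of Lemma~\ref{lem:reduction}.
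\end{proof}

At density $1$, the reduction also preserves exponents. In item 2 of Lemma~\ref{lem:reduction}, the size of the selection equals the bag size of the original \textsc{Binary CSP} instance, however large $k$ is. So an algorithm that separates $k$ from $s$ in time $f(k)N^{o(s)}$, with $k\ge s$ any computable function of $s$, would solve \textsc{Binary CSP} of treewidth $w$ in time $f'(w)N^{o(w)}$.

\section{More XALP-complete gap problems}\label{sec:more}
\subsection{Binary CSP}
For \textsc{Binary CSP}, we can state a gap without referring to a decomposition.

\gapproblem{$\varepsilon$-\textsc{Gap Binary CSP}}{A \textsc{Binary CSP} instance without isolated vertices, with a tree-partition.}{The width of the tree-partition plus the maximum degree.}{Some assignment satisfies all constraints.}{Under every assignment, some variable has less than an $\varepsilon$ fraction of its incident constraints satisfied.}

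A tree-partition of width $k$ gives a tree decomposition of width less than $2k$, so hardness carries over to treewidth plus degree. For $\varepsilon>\frac12$, hardness follows from the exact problem by subdividing every edge. To get below $\frac12$, we use the branching of the tree.

\begin{theorem}\label{thm:csp}
For every $0<\varepsilon<1$, the problem $\varepsilon$-\textsc{Gap Binary CSP} is XALP-complete.
\end{theorem}

We first construct shallow programs in which any two branches are as good as all of them. Let $t$ be a node of a program with $m$ children, and let $M$ be a state. Working from the leaves up, call $(t,M)$ \emph{viable} if at least $\min(m,2)$ children $t'$ have a state $M'$ such that $(M,M')$ obeys the instruction of $t'$ and $(t',M')$ is viable.

\begin{lemma}\label{lem:shallow}
Fix $D\ge2$. Given a \textsc{Binary CSP} instance of length $N$ with a tree decomposition of width $w$, one can compute in space $f(w)+O(\log N)$ a program with $O(w)$ registers and depth $O(\log N+w^2)$ such that:
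\begin{enumerate}
\item every node has at most one child, or has between $D+1$ and $2D$ children;
\item if the instance is satisfiable, then the program has a run;
\item if the root is viable with some state, then the instance is satisfiable.
\end{enumerate}
The implicit constants depend on $D$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:balance}. Above each node, insert a copy of that node which has a further copy as a leaf child. Then pad the tree by repeating bags. We obtain a decomposition over a complete binary tree of depth $H=O(\log N)$, with bags of size at most $w'=O(w)$, in which every constraint lies inside a leaf bag.

A \emph{task} is a node $u$ of the decomposition together with values for its bag. It is \emph{solvable} if these values extend to all bags below $u$ so that the constraints inside the leaf bags of that subtree are satisfied. The program has $2D$ blocks of $w'$ registers. Each of its nodes, apart from the tests, carries a list of at most $2D$ nodes of the decomposition, all of the same depth. A state at such a node describes one task for each entry of the list, with the $j$th task stored in the $j$th block.

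The list of the root consists of $D$ copies of the root of the decomposition. Below a node whose list has $m$ entries, the program continues as follows.
\begin{itemize}
\item \emph{Split.} If $m=D$ and the entries are not leaves, there is one child. Its list consists of the two children of every entry. Its instruction copies into each new task the values of the variables shared with the parent task.
\item \emph{Drop.} If $m>D$, there are $m$ children. The $j$th child omits the $j$th task and copies all the others.
\item \emph{Check.} If $m=D$ and the entries are leaves, the program ends with a path of tests, one for each task and each constraint inside its bag.
\end{itemize}
Every split is followed by $D$ drops, so the depth is at most $(D+1)H+D(w')^2$. A node is identified by the sequence of choices that leads to it. Its list and instruction can be found by replaying this sequence within the stated space. Item 1 is clear, and a satisfying assignment gives a run by supplying the values of all tasks.

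For item 3, we show from the bottom up that all tasks of a viable pair are solvable. At a check, all tests succeed. At a split, both child tasks of a task are solvable and consistent with it. The two subtrees share only variables of the parent bag, so their extensions can be combined. At a drop, two different children are viable, and every task is kept by at least one of them. In particular, the tasks at the root are solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Assume that $\varepsilon$ is rational, and let $D=\lceil4/\varepsilon\rceil$. We reduce from \textsc{Binary CSP} parameterized by treewidth. Let $P$ be the program of Lemma~\ref{lem:shallow}, with $\kappa$ registers. Put $\gamma=\gamma(\kappa,\varepsilon/4)$ and $k=\lceil8\gamma/\varepsilon\rceil$, and note that $\kappa/\gamma\le\varepsilon/8$.

Construct $G(P,k)$. Neither this construction nor Lemma~\ref{lem:reduction} needs the tree to be binary. Root its tree $T$ at the worker of the root of $P$. Obtain $T^*$ from $T$ by recursively giving each node $D$ copies of each of its child subtrees. Each node of $T^*$ has $k$ variables, whose domains are the $k$ classes of the corresponding node of $T$. Any two variables at adjacent nodes of $T^*$ are constrained to take values that are adjacent in $G(P,k)$. There are no other constraints.

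This gives a tree-partition of width $k$, and the maximum degree is at most $k(2D^2+1)$. The tree $T^*$ has constant degree and depth $O(\log N+w^2)$, so its nodes have addresses of $O(\log N+w^2)$ bits. Hence the construction is a pl-reduction. If the given instance is satisfiable, then $G(P,k)$ has a solution, and using it in all copies satisfies all constraints.

Conversely, fix an assignment that satisfies at least an $\varepsilon$ fraction of the constraints at every variable. At a non-leaf node of $T^*$, at most a $1/D\le\varepsilon/4$ fraction of the constraints of a variable lead to the parent node. So we have the following.
\begin{quote}
$(**)$ For every non-empty set of variables at a non-leaf node, at least an $\varepsilon/2$ fraction of the constraints from this set to the child nodes are satisfied.
\end{quote}
Say that $(t,M)$ is \emph{supported} if, in some copy of $t^{\mathrm r}$, at least $\gamma$ variables $b$ have a value $(\tau,z)$ with $z=M\tr p_b$.

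\emph{From a worker to a relay.} Let $A$ be a set of at least $\gamma$ variables in a copy of $t^{\mathrm w}$. By $(**)$, for one of its children, at least an $\varepsilon/2$ fraction of the constraints between $A$ and that child are satisfied. Apply Lemma~\ref{lem:agree} with $B=[k]$ and $\eta=\varepsilon/4$. Some $\ell$ has $\beta_\ell\ge\varepsilon/4$, so $|B_\ell|\ge\gamma$. Thus there is a candidate $(\sigma,M')$ that is followed by at least $\kappa$ elements of $A$, and for which $(t,M')$ is supported. Taking $A=[k]$ at the root of $T^*$ shows that the root of $P$ is supported with some state.

\emph{From a relay to workers.} Let $(t,M)$ be supported by a set $B$ of variables, and suppose that $t$ has $m\ge1$ children. Call a child $t'$ of $t$ \emph{good} if, for some adjacent copy of $(t')^{\mathrm w}$, at least an $\varepsilon/4$ fraction of the constraints between $B$ and that copy are satisfied. By $(**)$ there is a good child. If $m>1$ and there is only one, then the fraction in $(**)$ is less than $1/m+\varepsilon/4<\varepsilon/2$, since $m>D$. So at least $\min(m,2)$ children are good.

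Take a good child $t'$ and such a copy of $(t')^{\mathrm w}$. Let $A$ be the set of its variables $a$ whose value $(\sigma,x,x')$ has $x=Mp_a$. By Observation~\ref{obs:basic}(2), every other variable of this copy has fewer than $\kappa$ satisfied constraints to $B$. Hence $|A|/k+\kappa/\gamma\ge\varepsilon/4$, which gives $|A|\ge\varepsilon k/8\ge\gamma$. The step from a worker to a relay now yields a state $M'$ such that $(t',M')$ is supported. By Claim~\ref{cl:step}, applied to the $\kappa$ followers in $A$, the pair $(M,M')$ obeys the instruction of $t'$.

By induction from the leaves, every supported pair is viable. So the root is viable with some state, and the given instance is satisfiable by Lemma~\ref{lem:shallow}.
\end{proof}

\subsection{List colouring}
The reduction to \textsc{List Colouring} used in~\cite{XALP} preserves the gap of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:lc}
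Let $g$ be unbounded. Consider \textsc{List Colouring} instances with a tree decomposition of width at most $2k$ and disjoint groups of $k$ vertices, where all vertices outside the groups have degree two. With parameter $k$, it is XALP-hard to distinguish colourable instances from those that remain uncolourable whenever at most $k-g(k)$ vertices are deleted from each group.
\end{corollary}
\begin{proof}
Start from an instance of Theorem~\ref{thm:main}. For each class, take a vertex whose list is that class. The $k$ vertices of a node form a group. For each non-adjacent pair $u,v$ at adjacent nodes, add a vertex with list $\{u,v\}$ and join it to the vertices representing the classes of $u$ and $v$. This vertex forbids exactly the choice of both $u$ and $v$. For the decomposition, use a bag for each group together with its parent group, and a bag of size three for each added vertex. A solution gives a list colouring. A list colouring after the deletions gives a selection of size at least $g(k)$ and density~$1$.
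\end{proof}

\subsection{Tree-chained weighted satisfiability}
In \textsc{Tree-Chained Weighted CNF-Satisfiability}, each node $i$ of a tree has a set $X_i$ of Boolean variables, and each clause uses the variables of one node or of two adjacent nodes. The \emph{weight} of an assignment is the largest number of true variables in any $X_i$.

\begin{corollary}\label{cor:sat}
Let $g$ be unbounded. With parameter $k$, it is XALP-hard to distinguish instances that have a satisfying assignment of weight at most $k$ from those that have none of weight at most $2k-g(k)$. This holds for binary trees and clauses with positive literals only.
\end{corollary}
\begin{proof}
Start from an instance of Theorem~\ref{thm:main}, and take a variable for each vertex. Each class forms a clause. For each vertex $v\in V_{i,a}$ and each class $V_{i',b}$ with $ii'\in F$, add the clause that consists of $V_{i,a}\setminus\{v\}$ and the neighbours of $v$ in $V_{i',b}$. A solution gives a satisfying assignment of weight $k$.

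In a satisfying assignment of weight at most $2k-g(k)$, every class has a true variable. So at each node, at least $g(k)$ classes have exactly one. By the second kind of clause, the true variables of these classes form a selection of density~$1$.
\end{proof}

\section{Limits of XALP-hardness}\label{sec:limits}
\subsection{Optimality of the gaps}
\begin{proposition}\label{prop:optimal}
\begin{enumerate}
\item If $g$ is bounded and $0<\delta\le1$, then $(g,\delta)$-\textsc{Gap Tree-Chained Multicolour Clique} is fixed-parameter tractable.
\item If $g(k)<k$ for all $k\ge2$, then $(g,\frac12)$-\textsc{Gap Tree-Chained Multicolour Clique} is fpt Turing reducible to \textsc{Clique}. It can also be solved in time $N^{O(k)}$ and polynomial space.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first item, dynamic programming over $T$ decides in time $N^{O(g(k))}$ whether there is a selection of density $1$ with exactly $g(k)$ vertices at each node. Yes-instances have one and no-instances do not.

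For the second item, the case $k=1$ is solved in the same way, so let $h=\lfloor k/2\rfloor\ge1$. Root $T$ at a leaf. The root and its child form a \emph{window}, and so does each node of odd depth with its children and grandchildren. A node of even depth lies in one window, a node of odd depth lies in two, and every edge lies in one. A window has at most seven nodes. So deciding whether the instance restricted to it has a solution is a \textsc{Clique} query with parameter at most $7k$. Such a query can be answered by brute force in polynomial space. We accept if all windows have solutions.

Every yes-instance is accepted. Suppose that we accept, and fix a solution of each window. At a node of even depth, select the vertices of its window's solution in the first $2h$ classes. At a node of odd depth, use one of its windows for the first $h$ classes and the other for the next $h$. On every edge, all vertices at the even end and at least half of those at the odd end belong to the same solution. This selection has size $2h\ge g(k)$ and density at least $\frac12$, so the input is not a no-instance.
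\end{proof}

Thus Theorem~\ref{thm:main} fails for bounded $g$ unless $\mathrm{XALP}\subseteq\mathrm{FPT}$. It fails for $\varepsilon=0$ unless the Slice-wise Polynomial Space Conjecture is false. Under the same conjecture, $2k-g(k)$ cannot be replaced by $2k$ in Corollary~\ref{cor:sat}. Indeed, if every window has a satisfying assignment of weight at most $k$, then the union of these has weight at most $2k$ and satisfies all positive clauses.

\subsection{List colouring and tree-partition-width}
Theorem~\ref{thm:csp} holds with tree-partition-width as parameter, but the vertices of degree two in Corollary~\ref{cor:lc} make this width unbounded. We show that with tree-partition-width as parameter, \textsc{List Colouring} is no harder than \textsc{Clique}. The proof uses a bounded search tree, in the manner of Monien's representative families~\cite{Monien}.

\begin{theorem}\label{thm:tpw}
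\textsc{List Colouring} parameterized by the width of a tree-partition is W[1]-complete under fpt Turing reductions. In particular, it is fixed-parameter tractable if and only if $\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}
\begin{proof}
Hardness is proved in~\cite{ListTrees}. We give an fpt algorithm with an oracle for \textsc{Clique}. Root the tree-partition $(B_t)_t$, and let $k$ be its width. A colouring of $B_t$ is \emph{extendable} if it extends to a proper list colouring of the union of the bags in the subtree of $t$.

Let $s$ be a child of $t$. A partial colouring $\psi$ of $B_t$ \emph{conflicts} with a colouring $c$ of $B_s$ if $\psi(u)=c(v)$ for some edge $uv$ with $u\in B_t$ and $v\in B_s$. It \emph{blocks} $s$ if it conflicts with every extendable colouring of $B_s$. From the leaves up, we compute for each non-root node $s$ a family $\mathcal B_s$ of partial colourings that block $s$. It will have the property that every colouring of the whole parent bag that blocks $s$ extends a member of $\mathcal B_s$. If the empty colouring enters some $\mathcal B_s$, we reject.

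\emph{Finding an extendable colouring.} Suppose that the families of all children of a node $s$ are known. Then a colouring of $B_s$ is extendable if and only if it is a proper list colouring of $B_s$ that extends no member of these families. For non-empty $U\subseteq B_s$, let $R_U$ be the relation that lists all members with domain $U$. For any sublists $L'_v$, an extendable colouring from these sublists exists if and only if
\[
\exists(x_v)_{v\in B_s}\quad\bigwedge_{v\in B_s}L'_v(x_v)\ \wedge\bigwedge_{uv\text{ an edge in }B_s}x_u\ne x_v\ \wedge\bigwedge_{\emptyset\ne U\subseteq B_s}\neg R_U\big((x_v)_{v\in U}\big).
\]
The length of this sentence is bounded by a function of $k$, whatever the number of children. So the oracle decides it, by Theorem~\ref{thm:mc}. By fixing the colours one at a time, we can also find such a colouring. At the root, this decides the instance.

\emph{Computing $\mathcal B_s$.} Let $t$ be the parent of $s$. We search recursively, starting from the empty partial colouring $\psi$ of $B_t$. Look for an extendable colouring $c$ of $B_s$ that does not conflict with $\psi$; this amounts to shrinking the lists. If there is none, add $\psi$ to $\mathcal B_s$. Otherwise, for each edge $uv$ with $v\in B_s$ and with $u\in B_t$ not coloured by $\psi$, recurse on the extension of $\psi$ that gives $u$ the colour $c(v)$. The search tree has depth at most $k$, and each of its nodes has at most $k^2$ children.

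All members of $\mathcal B_s$ block $s$. Now let $\varphi$ be a colouring of $B_t$ that blocks $s$. Take a deepest node $\psi$ of the search tree such that $\varphi$ extends $\psi$. Suppose that a colouring $c$ was found at this node. Then $\varphi(u)=c(v)$ for some edge $uv$, and $u$ is not coloured by $\psi$. So $\varphi$ extends a child of $\psi$, a contradiction. Hence $\psi\in\mathcal B_s$, as required.
\end{proof}

\section{Conclusions}\label{sec:concl}
Theorem~\ref{thm:main} and Proposition~\ref{prop:optimal} determine how far \textsc{Tree-Chained Multicolour Clique} can be relaxed, in size and in density, while it stays XALP-complete. Reductions that start from this problem may therefore lose almost all classes at every node.

Our construction subdivides the tree, because each node checks only one constraint. For this reason it does not show that separating $k$ from an arbitrary unbounded $g(k)$ is W[1]-hard for ordinary \textsc{Clique}. In Theorem~\ref{thm:csp}, the degree of the polynomial that bounds the instance size depends on $\varepsilon$. We do not know whether $\varepsilon$ can tend to zero with the parameter.

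Theorem~\ref{thm:tpw} uses Turing reductions. By taking disjoint unions, the problem can express the conjunction of polynomially many \textsc{Clique} instances. Membership in W[1] under many-one reductions would thus show that W[1] is closed under such conjunctions. We leave the many-one classification open.

\begin{thebibliography}{99}
\bibitem{AS} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM} 45(1):70--122, 1998.
\bibitem{BGW} M.~Ben-Or, S.~Goldwasser and A.~Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. \emph{STOC} 1988.
\bibitem{ListTrees} H.~L. Bodlaender, C.~Groenland and H.~Jacob. List colouring trees in logarithmic space. \emph{ESA} 2022. arXiv:2206.09750.
\bibitem{XALP} H.~L. Bodlaender, C.~Groenland, H.~Jacob, Ma.~Pilipczuk and Mi.~Pilipczuk. On the complexity of problems on tree-structured graphs. \emph{IPEC} 2022. arXiv:2206.11828.
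\bibitem{XNLP} H.~L. Bodlaender, C.~Groenland, J.~Nederlof and C.~M.~F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. \emph{FOCS} 2021. arXiv:2105.14882.
\bibitem{Planar} H.~L. Bodlaender and K.~Szil\'agyi. XALP-completeness of parameterized problems on planar graphs. arXiv:2402.03087.
\bibitem{Chalermsook} P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai and L.~Trevisan. From Gap-ETH to FPT-inapproximability: Clique, Dominating Set, and more. \emph{FOCS} 2017.
\bibitem{CMS} A.~Chiesa, P.~Manohar and I.~Shinkar. On axis-parallel tests for tensor product codes. \emph{RANDOM} 2017.
\bibitem{EJT} M.~Elberfeld, A.~Jakoby and T.~Tantau. Logspace versions of the theorems of Bodlaender and Courcelle. \emph{FOCS} 2010.
\bibitem{FG} J.~Flum and M.~Grohe. \emph{Parameterized Complexity Theory}. Springer, 2006.
\bibitem{GKMRW} V.~Guruswami, Karthik C.~S., P.~Manurangsi, X.~Ren and K.~Wu. On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results. arXiv:2312.17140.
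\bibitem{HO} S.~Hirahara and N.~Ohsaka. Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. \emph{STOC} 2024. arXiv:2401.00474.
\bibitem{HOcover} S.~Hirahara and N.~Ohsaka. Optimal PSPACE-hardness of approximating set cover reconfiguration. arXiv:2402.12645.
\bibitem{HOopt} S.~Hirahara and N.~Ohsaka. Optimal PSPACE-hardness of approximating $q$-CSP reconfiguration. arXiv:2607.28099.
\bibitem{KK} Karthik C.~S. and S.~Khot. Almost polynomial factor inapproximability for parameterized $k$-Clique. \emph{CCC} 2022.
\bibitem{LV} M.~Lampis and M.~Vasilakis. The Primal Pathwidth ETH. arXiv:2612.30809.
\bibitem{Lin} B.~Lin. Constant approximating $k$-Clique is W[1]-hard. \emph{STOC} 2021.
\bibitem{Monien} B.~Monien. How to find long paths efficiently. \emph{Annals of Discrete Mathematics} 25:239--254, 1985.
\bibitem{PW} Mi.~Pilipczuk and M.~Wrochna. On space efficiency of algorithms working on structural decompositions of graphs. \emph{ACM Trans. Comput. Theory} 9(4), 2018.
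\bibitem{PS} A.~Polishchuk and D.~A. Spielman. Nearly-linear size holographic proofs. \emph{STOC} 1994.
\end{thebibliography}

\end{document}
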